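\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title[A short proof of Shchigolev's theorems on Weyl submodules]
{A short proof of Shchigolev's theorems on Weyl submodules in restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\begin{abstract}
Let $L(\omega)$ be a simple $\SL_n(\F)$-module, where $\F$ is algebraically
closed of characteristic $p>0$. Shchigolev determined when, for $k<p$, the
highest vector of the $k$th level of $L(\omega)$ generates a Weyl module over
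$\SL_{n-1}(\F)$. We give short proofs of both his sufficient condition and his
exact criterion. They rest on a single map, which embeds the $k$th level into
the tensor product of the preceding level with the natural module.
Neither tableaux nor the theory of good filtrations are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$ and let $G$ be the group $\SL_n(\F)$ over an algebraically closed
field $\F$ of characteristic $p>0$. Write $G^{(1)}$ and $G^{(n-1)}$ for the
copies of $\SL_{n-1}(\F)$ in the lower right and the upper left corner of $G$.
The restriction of a simple $G$-module to either subgroup is usually not
semisimple (see~\cite{BKS}). Shchigolev~\cite{Sh} showed that it often contains
a whole Weyl module, so that every primitive vector of that Weyl module yields
a primitive vector of the restriction. The purpose of this paper is to give a
simpler proof of his two theorems.

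All modules are rational and finite dimensional. In $G$ and in $G^{(q)}$, where
$q\in\{1,n-1\}$, weights are taken with respect to the diagonal torus, and a
vector is called \emph{primitive} if it is nonzero and spans a line stable
under the upper triangular subgroup. Any nonzero vector of maximal weight in a
module is primitive. Let $\alpha_1,\ldots,\alpha_{n-1}$ be the simple roots of
$G$ in the usual order and $\omega_1,\ldots,\omega_{n-1}$ the fundamental
weights. A bar denotes restriction of weights to the torus of $G^{(q)}$. We put
$\varpi:=-\bar\alpha_q$; thus $\varpi=\bar\omega_2$ if $q=1$ and
$\varpi=\bar\omega_{n-2}$ if $q=n-1$. For a dominant weight $\nu$ of either
group, $L(\nu)$ is the simple module and $\Delta(\nu)$ is the Weyl module, with
highest weight vectors $v^+_\nu$ and $e^+_\nu$.

Let $E$ be the identity matrix and $e_{i,j}$ the matrix units. For $i\ne j$,
the divided powers $X_{i,j}^{(r)}$ act on a module according to
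$$
(E+te_{i,j})v=\sum\nolimits_{r\ge0}t^rX_{i,j}^{(r)}v\qquad(t\in\F).
$$
The operator $X_{i,j}:=X_{i,j}^{(1)}$ is the action of $e_{i,j}$ as an element
of the Lie algebra, and $X_{i,j}^r=r!\,X_{i,j}^{(r)}$. As in~\cite{Sh}, we also
write $X_{-\alpha_q,k}$ for $X_{q+1,q}^{(k)}$.

In the following two theorems, $\omega$ is a dominant weight of $G$,
$q\in\{1,n-1\}$, $0\le k<p$, and $M_k$ is the $G^{(q)}$-submodule of
$L(\omega)$ generated by $X_{-\alpha_q,k}v^+_\omega$.

\begin{thmA}[Shchigolev]
Assume that $\langle\omega,\alpha_q\rangle\not\equiv l\pmod p$ for all
$l=0,\ldots,k-1$ and that $\Delta(\bar\omega+m\varpi)$ is simple for some
$m\in\{0,\ldots,k\}$. Then $M_k\cong\Delta(\bar\omega+k\varpi)$.
\end{thmA}

\begin{thmB}[Shchigolev]
The module $M_k$ is isomorphic to a Weyl module if and only if both of the
following conditions hold:
\begin{enumerate}
\item\label{B1} $\langle\omega,\alpha_q\rangle\not\equiv l\pmod p$ for all
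$l=0,\ldots,k-1$;
\item\label{B2} the weight of every primitive vector of
$\Delta(\bar\omega+k\varpi)$ has the form
$\bar\omega+k\varpi-\sum_{i\ne q}b_i\bar\alpha_i$, where
$$
\begin{array}{ll}
k\ge b_2\ge\cdots\ge b_{n-1}\ge0&\text{if }q=1,\\[2pt]
0\le b_1\le\cdots\le b_{n-2}\le k&\text{if }q=n-1.
\end{array}
$$
\end{enumerate}
In that case $M_k\cong\Delta(\bar\omega+k\varpi)$.
\end{thmB}

Theorem~B answers, for $\SL_n(\F)$, a question of Suprunenko recorded
in~\cite{Sh}. The only earlier proof known to us is the original one. It lifts
the problem to $\Delta(\omega)$ by means of Mathieu's filtration
theorem~\cite{Ma}, expands vectors in the standard basis of Carter and
Lusztig~\cite{CL}, commutes raising operators past the monomials attached to
tableaux, and then restricts further to $\SL_{n-2}(\F)$. Theorem~A is deduced
there from Theorem~B, using Weyl and good filtrations of tensor products.

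We work instead with the map $\partial$ of Lemma~\ref{lemma:d}, which lowers
the level by one at the cost of a tensor factor $V$, the natural module of
$G^{(q)}$. Each direction of Theorem~B then comes down to reading off a
coefficient of a tensor. Theorem~A no longer depends on Theorem~B: it follows
by induction on $k$ from a dimension count.

Several ingredients come from earlier work. The connection between branching
and tensor products is the subject of the papers~\cite{BK1,BK2} of Brundan and
Kleshchev. The map $\partial$ is a variant of the one by which~\cite{BK2}
relates the first level of a module to its tensor product with the dual natural
module; see~\cite[Section~3]{No} for an analogue involving the exterior square.
Lemma~\ref{lemma:cartan} is well known (compare~\cite[Lemma~4.8]{BK2}), and we
include the standard counting argument for it. The idea of raising a primitive
vector by the operators $X_{1,j}$ in the ``only if'' part of Theorem~B is
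already in~\cite{Sh}, and our comparison of coefficients in the ``if'' part
takes the place of the removal of entries from tableaux in that paper.

Apart from Pieri's rule for Weyl characters, we need only the following
textbook facts; see~\cite[II.1.12, II.2.2, II.2.4, II.2.13, II.5.11]{Ja}.

\begin{proposition}\label{prop}
The following hold for a special linear group over $\F$.
\begin{enumerate}
\item\label{P1} All weights of $L(\nu)$ are $\le\nu$, and the vectors of
$L(\nu)$ fixed by the upper unitriangular group are the multiples of $v^+_\nu$.
\item\label{P2} If a module is generated by a primitive vector $v$ of weight
$\nu$, then $\nu$ is dominant and $\Delta(\nu)$ maps onto this module with
$e^+_\nu\mapsto v$.
\item\label{P3} The vectors $\prod_{i<j}X_{j,i}^{(r_{j,i})}e^+_\nu$, with the
factors in any fixed order, span $\Delta(\nu)$.
\item\label{P4} The character of $\Delta(\nu)$ is the same as in
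characteristic zero.
\end{enumerate}
\end{proposition}

Let $J$ be the antidiagonal permutation matrix. The automorphism
$g\mapsto J(g^{-1})^{\rm t}J$ of $G$ sends $E+te_{i,j}$ to
$E-te_{n+1-j,n+1-i}$. It therefore interchanges $G^{(1)}$ with $G^{(n-1)}$ and
$\alpha_i$ with $\alpha_{n-i}$, and twisting by it interchanges the two cases
of each theorem. From now on, $q=1$.

\section{Proof of the main results}

Put $H:=G^{(1)}$ and $a:=\langle\omega,\alpha_1\rangle$. Let $V$ be the natural
$H$-module. It has a basis $y_2,\ldots,y_n$ with $hy_j=\sum_ih_{i,j}y_i$ for
$h\in H$, and $y_j$ has weight
\begin{equation}\label{eq:eps}
\epsilon_j=\varpi-\sum\nolimits_{2\le i<j}\bar\alpha_i .
\end{equation}
The $k$th \emph{level} $L_k$ of $L(\omega)$ is the sum of its weight spaces of
weights $\omega-k\alpha_1-\sum_{i\ge2}b_i\alpha_i$. Each level is an
$H$-submodule, $L_k=0$ for $k<0$, and $X_{1,j}^{(r)}L_k\subset L_{k-r}$.

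Let $v_k:=X_{2,1}^{(k)}v^+_\omega\in L_k$ be the generator of $M_k$. Since all
weights of $L(\omega)$ are $\le\omega$, this vector is either zero or
$H$-primitive of weight $\bar\omega+k\varpi$. By
Proposition~\ref{prop}(\ref{P2}), there is an epimorphism of $H$-modules
$$
\phi_k:\Delta(\bar\omega+k\varpi)\to M_k,\qquad
e^+_{\bar\omega+k\varpi}\mapsto v_k .
$$
Comparing highest weights and dimensions, we see that $M_k$ is isomorphic to a
Weyl module exactly when $\phi_k$ is injective. This proves the last sentence
of Theorem~B.

\begin{lemma}\label{lemma:d}
For $0<k<p$, the map
$$
\partial:L_k\to V\otimes L_{k-1},\qquad
\partial v=\sum\nolimits_{j=2}^ny_j\otimes X_{1,j}v,
$$
is an injective homomorphism of $H$-modules, and
$\partial v_k=(a-k+1)\,y_2\otimes v_{k-1}$.
\end{lemma}

\begin{proof}
For $h\in H$, we have $he_{1,j}h^{-1}=\sum_l(h^{-1})_{j,l}\,e_{1,l}$. Hence the
tensor $\sum_jy_j\otimes e_{1,j}$ is $H$-invariant, and $\partial$ is a
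homomorphism.

If $\ker\partial\ne0$, then it contains an $H$-primitive vector $v$. We have
$X_{1,j}^{(r)}v=0$ for all $j\ge2$ and $r>0$: for $r\le k$ because $X_{1,j}v=0$
and $r!\ne0$ in $\F$, and for $r>k$ because $L_{k-r}=0$. So $v$ is fixed by the
whole upper unitriangular subgroup of $G$. Then $v\in\F v^+_\omega\subset L_0$
by Proposition~\ref{prop}(\ref{P1}), contrary to $k>0$.

Finally, $X_{1,2}v_k=(a-k+1)v_{k-1}$ by the usual $\SL_2$ relation, while
$X_{1,j}v_k=0$ for $j>2$, since the weight of this vector is not $\le\omega$.
\end{proof}

Applying $\partial$ repeatedly to the last tensor factor, we get for
$0\le k<p$ an embedding of $H$-modules
\begin{equation}\label{eq:iter}
\partial^k:L_k\hookrightarrow V^{\otimes k}\otimes L_0,\qquad
v_k\mapsto\gamma_k\,y_2^{\otimes k}\otimes v^+_\omega,
\end{equation}
where $\gamma_k:=a(a-1)\cdots(a-k+1)\in\F$ and $\gamma_0:=1$. In particular,
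$v_k\ne0$ if and only if $\gamma_k\ne0$, which is condition~(\ref{B1}) of
Theorem~B.

\begin{proof}[Proof of Theorem~B]
\emph{``Only if'' part.} Let $\phi_k$ be injective. Then $v_k\ne0$,
so~(\ref{B1}) holds. We claim that every $H$-primitive vector $v\in L_k$ has
weight $\bar\omega+\epsilon_{j_1}+\cdots+\epsilon_{j_k}$ for some
$j_1,\ldots,j_k\in\{2,\ldots,n\}$. In view of~\eqref{eq:eps}, this
gives~(\ref{B2}), with $b_i$ the number of indices $s$ such that $j_s>i$.

If $k=0$, then $v$ is killed by all $X_{1,j}^{(r)}$ with $r>0$, so
$v\in\F v^+_\omega$ by Proposition~\ref{prop}(\ref{P1}). If $k>0$, then by
Lemma~\ref{lemma:d} we can write $\partial v=\sum_{i\le j}y_i\otimes w_i$ with
$w_j\ne0$. Let $h\in H$ be upper triangular and let $hv=\chi(h)v$. The
coefficients of $y_j$ in $h\,\partial v=\chi(h)\,\partial v$ give
$h_{j,j}\,hw_j=\chi(h)w_j$. Thus $w_j$ is an $H$-primitive vector of $L_{k-1}$
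of weight $\chi-\epsilon_j$, and the claim follows by induction on $k$.

\emph{``If'' part.} Assume (\ref{B1}) and (\ref{B2}), and write
$e^+:=e^+_{\bar\omega+k\varpi}$. It is enough to prove that the homomorphism
$$
\psi:=\gamma_k^{-1}\partial^k\phi_k:\Delta(\bar\omega+k\varpi)\to
V^{\otimes k}\otimes L_0,\qquad e^+\mapsto y_2^{\otimes k}\otimes v^+_\omega,
$$
is injective. Suppose not, and let $u\ne0$ be a vector of maximal weight in
$\ker\psi$. It is primitive, so its weight is as in~(\ref{B2}). We have
$0<b_2\le k$, for $b_2=0$ would force all $b_i$ to vanish and $u$ to be a
multiple of $e^+$.

For a sequence $c=(c_3,\ldots,c_n)$ of nonnegative integers, put
$|c|:=\sum_jc_j$ and $F_c:=X_{3,2}^{(c_3)}\cdots X_{n,2}^{(c_n)}$. By
Proposition~\ref{prop}(\ref{P3}),
$$
u=\sum\nolimits_{|c|=b_2}F_cP_ce^+,
$$
where each $P_c$ is a linear combination of products of operators
$X_{j,i}^{(r)}$ with $3\le i<j$, and $P_ce^+$ is a weight vector whose weight
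is that of $u$ minus that of $F_c$. As $b_2>0$, this weight is strictly higher
than the weight of $u$. The matrices $E+te_{j,i}$ with $3\le i<j$ fix $y_2$,
whence
$$
\psi(P_ce^+)=y_2^{\otimes k}\otimes w_c,\qquad\text{where }w_c:=P_cv^+_\omega .
$$
The matrix $E+\sum_{j\ge3}t_je_{j,2}$ acts on any $H$-module as
$\sum_ct^cF_c$, where $t^c=\prod_jt_j^{c_j}$. Therefore
\begin{equation}\label{eq:expand}
0=\psi(u)=\sum_{|c|=b_2}F_c\bigl(y_2^{\otimes k}\otimes w_c\bigr)
=\sum_{|c|=b_2}\ \sum_{d\le c}Y_d\otimes F_{c-d}w_c,
\end{equation}
where $d\le c$ is meant componentwise and $Y_d$ is the coefficient of $t^d$ in
$(y_2+t_3y_3+\cdots+t_ny_n)^{\otimes k}$. The tensors $Y_d$ with $|d|\le k$ are
sums over disjoint nonempty sets of basis tensors, so they are linearly
independent. Since $b_2\le k$, we may compare their coefficients
in~\eqref{eq:expand}. If $|d|=b_2$, then $Y_d$ occurs only for $c=d$, and we
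obtain $w_d=0$.

Thus every $P_ce^+$ lies in $\ker\psi$. By the maximality of the weight of $u$,
all these vectors are zero. Hence $u=0$, a contradiction.
\end{proof}

For Theorem~A we need one more lemma.

\begin{lemma}\label{lemma:cartan}
For any dominant weight $\nu$ of $H$, the submodule of $V\otimes\Delta(\nu)$
generated by $y_2\otimes e^+_\nu$ is isomorphic to $\Delta(\nu+\varpi)$.
\end{lemma}

\begin{proof}
Put $N_1:=0$, and for $j=2,\ldots,n$ let $N_j$ be the submodule generated by
$y_2\otimes e^+_\nu,\ldots,y_j\otimes e^+_\nu$. Then
$N_n=V\otimes\Delta(\nu)$, because $N_n$ contains
$h(V\otimes e^+_\nu)=V\otimes he^+_\nu$ for every $h\in H$. The quotient
$N_j/N_{j-1}$ is generated by the image of $y_j\otimes e^+_\nu$, which is zero
or primitive of weight $\nu+\epsilon_j$. Put
$\delta_j:=\dim\Delta(\nu+\epsilon_j)$ if $\nu+\epsilon_j$ is dominant and
$\delta_j:=0$ otherwise. Proposition~\ref{prop}(\ref{P2}) gives
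$$
\dim N_j/N_{j-1}\le\delta_j\qquad(j=2,\ldots,n).
$$
On the other hand, $\dim V\otimes\Delta(\nu)=\delta_2+\cdots+\delta_n$ by
Pieri's rule~\cite[I.(5.16)]{Mac} and Proposition~\ref{prop}(\ref{P4}). So all
these inequalities are equalities. For $j=2$, this says that the epimorphism
$\Delta(\nu+\varpi)\to N_2$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We fix $m$ and use induction on $k\ge m$. By hypothesis $\gamma_k\ne0$, so
$M_k\ne0$ by~\eqref{eq:iter}. If $k=m$, then $M_k$ is a nonzero quotient of the
simple module $\Delta(\bar\omega+m\varpi)$, and we are done. Let $k>m$. As
$a-k+1\ne0$ in $\F$, Lemma~\ref{lemma:d} identifies $M_k$ with the submodule of
$V\otimes M_{k-1}$ generated by $y_2\otimes v_{k-1}$. By induction,
$M_{k-1}\cong\Delta(\bar\omega+(k-1)\varpi)$, with highest weight vector
$v_{k-1}$. Lemma~\ref{lemma:cartan} now gives
$M_k\cong\Delta(\bar\omega+k\varpi)$.
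\end{proof}

\end{document}
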